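\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1.05in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\limsp}{\mathcal{J}}
\newcommand{\sub}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\aeq}{\sim_\mathrm{ae}}
\newcommand{\ad}[2]{\langle #1, #2 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

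\title{A short route to the limit space of a substitution tiling semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{aperiodic tilings; self-similar semigroups; Anderson--Putnam complex}
\subjclass[2020]{Primary: 37B52; Secondary: 20M18; 52C22}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Walton and Whittaker that the tiling semigroup of a recognisable, border forcing FLC substitution is self-similar and contracting, with limit space the Anderson--Putnam complex and limit solenoid the tiling space. Self-similarity and contraction are read off from one formula, in which a patch is replaced by the patch of its ancestors. The limit space is found from one estimate, which does not depend on contraction.
\end{abstract}

\maketitle

\section{Introduction}

A substitution tiling of Euclidean space carries two kinds of structure: one may move from a tile to its neighbours, or from a tile to the supertile containing it. Kellendonk \cite{Kel1,Kel2} organised moves of the first kind into an inverse semigroup, the \emph{tiling semigroup}; see also \cite{KL}. Anderson and Putnam \cite{AP} used moves of the second kind to present the tiling space as an inverse limit of copies of one complex, made by gluing prototiles together. In this paper we give a short proof of the theorem of Walton and Whittaker \cite{WW} which links the two constructions.

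The link comes from the theory of self-similar groups \cite{Nek_book}. Bartholdi, Grigorchuk and Nekrashevych \cite{BGN} defined self-similarity for inverse semigroups, and Nekrashevych \cite{Nek_SSIS} related contracting ones to Smale spaces. Both papers treat the Penrose tilings as an example. Walton and Whittaker dealt with general substitutions satisfying the standard hypotheses. They proved that the tiling semigroup is self-similar and contracting, that its limit space is the Anderson--Putnam complex with the shift acting as substitution, and hence that its limit solenoid is conjugate to the tiling space. These are Theorem 3.3, Proposition 3.10 and Theorem 4.7 of \cite{WW}, where our numbering and comparisons follow the arXiv version of December 2021. The subject is surveyed in \cite[Section 6]{Nek_survey}, and its ideas are applied to the Kolakoski shift in \cite{MWW}.

The proof in \cite{WW} proceeds in stages. Self-similarity is obtained by reading far enough along an address for border forcing to determine a given patch. Contraction is obtained by following a pair of tiles through repeated restrictions, using a larger semigroup of disconnected patches. A general lemma constructs semi-nuclei, and a diagonal argument in a semi-nucleus puts asymptotic equivalence into a normal form. The normal form is then compared with the gluing of prototiles.

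We replace these stages with two direct arguments. Both rest on letting paths in the substitution graph act on actual tiles of $\R^d$, a path sending a tile to one of its descendants. First, the restriction of a doubly pointed patch along a path of any length is given by the patch of its ancestors. Paths of length one give self-similarity, and long paths give contraction. Second, the definition of asymptotic equivalence, as it stands, says that one fixed tiling contains translates of a certain tile by vectors of length $O(\lambda^{-n})$, where $\lambda>1$. Tilings are locally finite, so these vectors are eventually zero, and this is exactly the gluing relation of Anderson and Putnam. No look-ahead, auxiliary semigroup or normal form is needed, and neither argument uses the other.

The ingredients have precedents. The statements, the definitions and the coding of points of prototiles by left-infinite paths are those of \cite{WW}, as is the easy half of Lemma \ref{lem: ae}. Computing the address of a neighbouring tile by passing to parents is a familiar idea; see Goodman-Strauss \cite{GS}, Bellissard, Julien and Savinien \cite{BJS} and Tatham \cite{Tat}. Our estimate is the analogue for tilings of the one that identifies the limit spaces of self-similar actions of $\mathbb{Z}^d$ through digit expansions \cite[Section 6.2]{Nek_book}. What is new here is the shorter way of assembling the proof.

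The paper is organised as follows. Section \ref{sec: tilings} fixes the setting and contains two classical facts that are quoted in \cite{WW}: the inverse limit theorem of Anderson and Putnam and the coding of tilings by paths. We include their proofs, since we assume neither primitivity nor a cell structure. A reader who knows them needs only the notation. The proof itself occupies Section \ref{sec: self-similarity}, on self-similarity and contraction (Theorem \ref{thm: self-similar}), and Section \ref{sec: limit space}, on the limit space (Theorem \ref{thm: limit space}). Section \ref{sec: example} illustrates both with the Fibonacci tiling.

\section{Substitution tilings and their semigroups} \label{sec: tilings}

Let $\PP$ be a finite set of \textbf{prototiles}. These are labelled, non-empty compact subsets of $\R^d$, each the closure of its interior, and no two are translates as labelled sets. A translate $p+x$ of $p \in \PP$ is a \textbf{tile} of \textbf{type} $p$. When speaking of its points, we identify a tile with its support. A \textbf{tiling} is a set of tiles with disjoint interiors which covers $\R^d$. By comparing volumes, every tiling is locally finite. We write $T \sqcap S$ for the set of tiles of $T$ that intersect $S \subseteq \R^d$, and say that $T$ and $T'$ \textbf{agree} on $S$ if $T \sqcap S = T' \sqcap S$.

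Fix an expansive linear map $L$ of $\R^d$, for instance a dilation. Choose a Euclidean norm and $\lambda > 1$ with $|L^{-1}x| \leq \lambda^{-1}|x|$ for all $x$, and let $B_r$ be the closed ball of radius $r$ about the origin. A \textbf{substitution} $\sub$ assigns to each $p \in \PP$ a finite set $\sub(p)$ of tiles with disjoint interiors and union $Lp$. It extends to tiles by $\sub(p+x) = \sub(p)+Lx$, and then to sets of tiles. The members of $\sub(t)$ are the \textbf{children} of $t$. Each tile of $\sub^n T$ lies in $\sub^n(t)$ for exactly one $t \in T$, its \textbf{ancestor} in $T$ (its \textbf{parent} if $n=1$).

The \textbf{tiling space} $\Omega$ consists of the tilings all of whose finite subsets lie in translates of the sets $\sub^n(p)$. Two tilings are close if they agree on a large ball about the origin after a small translation. We work throughout under the standing hypotheses of \cite{WW}:
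\begin{enumerate}
\item[(H1)] \textbf{Finite local complexity (FLC)}: for each $r$ there are only finitely many sets $T \sqcap B_r$ with $T \in \Omega$, up to translation.
\item[(H2)] \textbf{Recognisability}: the map $\sub \colon \Omega \to \Omega$, which is always onto, is a bijection.
\item[(H3)] \textbf{Border forcing}: there is $k$ such that, whenever $T, T' \in \Omega$ share a tile $t$, the tilings $\sub^k T$ and $\sub^k T'$ agree on $L^k t$.
\end{enumerate}
As is implicit in \cite{WW}, we keep only those prototiles that occur in $\Omega$, so that every tile belongs to some $T \in \Omega$. By FLC the space $\Omega$ is compact and metrisable \cite{RW,Sadun}. The tilings containing a given tile form a closed subset, and $\sub$ is a continuous bijection, hence a homeomorphism. From now on, all tilings belong to $\Omega$.

Two tiles of a tiling \textbf{meet} if they intersect. A \textbf{patch} is a finite subset of a tiling which is connected under this relation, and a \textbf{star} is a patch whose tiles have a common point. By FLC there are finitely many stars up to translation.

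\begin{remark}
For cellular tilings, \cite{WW} also allows `meet' to mean `share a $(d-1)$-dimensional face'. We use only two properties of meeting: tiles that meet have parents that meet or coincide, and each set $T \sqcap \{z\}$ is connected. Both hold in the cellular convention too. For the first, distinct parents intersect in a set of dimension $d-1$. For the second, a small open ball about $z$ stays connected when the $(d-2)$-skeleton is removed.
\end{remark}

\begin{lemma} \label{lem: epsilon}
There is $\ep > 0$ such that, for every tiling $T$ and closed ball $B$ of radius $\ep$, the tiles of $T \sqcap B$ have a common point.
\end{lemma}

\begin{proof}
Up to translation, there are finitely many sets $Q = T \sqcap B$ with $B$ of radius at most $1$. If the tiles of $Q$ have no common point, then $z \mapsto \max_{t \in Q} \mathrm{dist}(z,t)$ has a positive minimum on $\R^d$. Take $\ep \leq 1$ smaller than all of these minima.
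\end{proof}

\subsection{The Anderson--Putnam complex}

Let $Y$ be \emph{the set of all tiles that contain the origin}. Matching the tile $p-z$ with the point $z \in p$ identifies $Y$ with the disjoint union of the prototiles, and we give $Y$ that topology. Two elements of $Y$ are \textbf{glued} if some tiling contains both. In other words, the corresponding points of prototiles coincide somewhere in a tiling. The \textbf{Anderson--Putnam complex} $\Gamma$ is the quotient of $Y$ by the equivalence relation generated by gluing. Let $q \colon Y \to \Gamma$ be the quotient map.

Define a surjection $\pi \colon \Omega \to \Gamma$ by $\pi(T) = q(t)$ for any $t \in T \cap Y$. It is continuous, because if $T'$ is close to $T$ then each tile of $T' \cap Y$ is a small translate of one of the finitely many tiles of $T \cap Y$. Every $t \in Y$ has a child $t' \in Y$, and children in $Y$ of glued tiles are glued. So $\gamma(q(t)) \coloneqq q(t')$ defines a map $\gamma \colon \Gamma \to \Gamma$, the map \textbf{induced by substitution}, and $\gamma \pi = \pi \sub$.

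The next lemma is our only direct use of border forcing.

\begin{lemma} \label{lem: border}
If $\pi(T) = \pi(T')$, then $\sub^{k+n}T$ and $\sub^{k+n}T'$ agree on $B_{\lambda^n \ep}$ for all $n \geq 0$. Consequently, if $\pi(\sub^{-n}T) = \pi(\sub^{-n}T')$ for all $n \geq 0$, then $T = T'$.
\end{lemma}

\begin{proof}
If $\pi(T) = \pi(T')$, then $T$ and $T'$ are joined by a finite chain of tilings in which consecutive terms share a tile of $Y$. Agreement is transitive, so we may assume that $T$ and $T'$ share $t \in Y$. Some tile of $\sub^k(t)$ contains the origin. By Lemma \ref{lem: epsilon}, every tile of $\sub^k T$ or $\sub^k T'$ that intersects $B_\ep$ also intersects this tile. By (H3), the two tilings therefore agree on $B_\ep$. The first claim follows since $B_{\lambda^n \ep} \subseteq L^n B_\ep$. For the second, apply the first to $\sub^{-k-n}T$ and $\sub^{-k-n}T'$ and let $n \to \infty$.
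\end{proof}

\begin{proposition}[{Anderson--Putnam \cite[Theorem 4.3]{AP}}] \label{prop: AP}
The space $\Gamma$ is compact Hausdorff and $\gamma$ is continuous. The map $\Phi(T) = (\pi(\sub^{-n}T))_{n \geq 0}$ is a homeomorphism $\Omega \to \varprojlim(\Gamma,\gamma)$, which conjugates $\sub$ to the coordinatewise action of $\gamma$.
\end{proposition}

\begin{proof}
The gluing relation $R$ is reflexive and symmetric. It is closed, being by FLC a finite union of compact sets $\{(t-z,t'-z) \mid z \in t \cap t'\}$. If $q(t) = \pi(T)$ then, by Lemma \ref{lem: border} applied to $T$ and a tiling containing $t$, some tile of $\sub^k(t)$ lies in the star $\sub^k T \sqcap \{0\}$. Stars have bounded size, and a given tile lies in $\sub^k(t)$ for at most $\sum_{p \in \PP} |\sub^k(p)|$ tiles $t$. So the fibres of $q$ have size bounded by some $m$, and the equivalence relation defining $\Gamma$ is the $m$-fold composite of $R$. This is closed, so $\Gamma$ is compact Hausdorff. Hence $\pi$ is a quotient map, and $\gamma$ is continuous because $\gamma\pi = \pi\sub$.

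The map $\Phi$ is continuous and equivariant, and it is injective by Lemma \ref{lem: border}. The preimage of a point $(y_n)$ is the intersection of the decreasing, non-empty compact sets $\sub^n(\pi^{-1}(y_n))$. So $\Phi$ is a continuous bijection of compact Hausdorff spaces.
\end{proof}

\subsection{The substitution graph and addresses}

The \textbf{substitution graph} has vertex set $\PP$ and an edge $e = (c,p)$ for each $p \in \PP$ and $c \in \sub(p)$. Its source $s(e)$ is $p$, and its range $r(e)$ is the type of $c$. Paths are strings of edges with $s(e_i) = r(e_{i+1})$. We write $\FF^n$ for the set of paths of length $n$, and $\FF$ for the topological Markov chain of right-infinite paths $e_0e_1\cdots$.

We let the edge $e = (c,p)$ act on tiles by
\[
e(p+x) \coloneqq c + Lx .
\]
This is a bijection from the tiles of type $s(e)$ to those of type $r(e)$. A path $u \in \FF^n$ acts by composition, rightmost edge first. Thus $u(t+x) = ut + L^n x$, and each tile of $\sub^n(t)$ equals $ut$ for exactly one $u \in \FF^n$.

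Given $t \in T$, let $t_n$ be its ancestor in $\sub^{-n}T$, and let $e_n$ be the edge with $t_n = e_n t_{n+1}$. The \textbf{address} of $t$ in $T$ is $\ad{T}{t} \coloneqq e_0e_1\cdots \in \FF$. It is unchanged when $T$ and $t$ are translated together. By construction,
\begin{equation} \label{eq: address}
\ad{\sub^n T}{ut} = u\ad{T}{t} \qquad \text{for } t \in T \text{ and } u \in \FF^n \text{ with source the type of } t.
\end{equation}
Moreover, every tile of $\sub^n T$ whose address begins with $u$ has the form $ut$ with $t \in T$.

\begin{proposition}[cf.\ Kellendonk \cite{Kel1}] \label{prop: coding}
Let $w = e_0e_1\cdots \in \FF$ and let $t$ be a tile of type $r(e_0)$. There is exactly one tiling $T \ni t$ with $\ad{T}{t} = w$.
\end{proposition}

\begin{proof}
Translate so that $t \in Y$. The equations $t_0 = t$ and $t_n = e_n t_{n+1}$ determine tiles $t_n$, all in $Y$. The tilings sought are those lying in all of the sets $\{T \mid t_n \in \sub^{-n}T\}$. These sets are non-empty, compact and decreasing, so such a $T$ exists. It satisfies $\pi(\sub^{-n}T) = q(t_n)$ for all $n$, so it is unique by Lemma \ref{lem: border}.
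\end{proof}

Pairs $(T,t)$ up to translation are the points of Kellendonk's \textbf{discrete hull}: one moves the puncture of $t$ to the origin. Proposition \ref{prop: coding} is thus the usual identification of the discrete hull with $\FF$, denoted $\tau$ in \cite{WW}.

\subsection{The tiling semigroup}

\begin{definition}[\cite{Kel2,KL}]
A \textbf{doubly pointed patch} $[b,P,a]$ is the translation class of a patch $P$ with two chosen tiles $a, b \in P$. The \textbf{tiling semigroup} $\TT$ consists of these and a zero. The product $[d,Q,c][b,P,a]$ is $[d,P \cup Q,a]$ if representatives can be chosen with $b=c$ and $P \cup Q$ a patch, and is zero otherwise.
\end{definition}

This inverse semigroup acts on the discrete hull, and so on $\FF$, by partial bijections. The zero has empty domain. The element $g = [b,P,a]$ acts only on addresses of tiles having the type of $a$, and for $T \ni a$ we have
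\begin{equation} \label{eq: action}
\ad{T}{a} \in \dom(g) \iff P \subseteq T, \qquad \text{in which case} \qquad g \cdot \ad{T}{a} = \ad{T}{b}.
\end{equation}

\section{Self-similarity of the tiling semigroup} \label{sec: self-similarity}

Let $G$ be an inverse semigroup acting on $\FF$ by partial bijections.

\begin{definition}[{\cite[Definition 3.6]{BGN}}]
The action is \textbf{self-similar} if, for each $g \in G$ and edge $x$, there are finitely many edges $y_i$ and elements $h_i \in G$ such that $\{w \mid xw \in \dom(g)\}$ is the disjoint union of the sets $\dom(h_i)$, and $g \cdot xw = y_i(h_i \cdot w)$ for $w \in \dom(h_i)$.
\end{definition}

\begin{definition}[{\cite[Definitions 3.5 and 3.7]{WW}}]
A self-similar action is \textbf{contracting} if there is a finite set $\NN \subseteq G$ with the following property. For each $g \in G$ there is $n \geq 1$ such that, whenever $uw \in \dom(g)$ with $u \in \FF^n$, we have $g \cdot uw = v(h \cdot w)$ for some $v \in \FF^n$ and $h \in \NN$. The set $\NN$ is a \textbf{semi-nucleus} if, in addition, one can take $n=1$ for every $g \in \NN$.
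\end{definition}

\begin{theorem} \label{thm: self-similar}
The action of $\TT$ on $\FF$ is self-similar and contracting. The finite set $\NN$ of doubly pointed stars is a semi-nucleus.
\end{theorem}

\begin{proof}
Fix $g = [b,P,a]$ and $u \in \FF^n$. We may assume that $a = ua'$ for some tile $a'$, since otherwise no element of $\dom(g)$ begins with $u$. For each tiling $T \ni a'$ with $P \subseteq \sub^n T$, form the set $Q \subseteq T$ of ancestors of the tiles of $P$. It is connected, because $P$ is. Let $\QQ$ be the collection of patches obtained in this way. Each $Q \in \QQ$ contains $a'$, and all of its tiles intersect the bounded set $L^{-n}\supp(P)$, so $\QQ$ is finite by FLC. For $Q \in \QQ$, write $b = v_Q b_Q$ with $b_Q \in Q$ and $v_Q \in \FF^n$, and put
\[
h_Q \coloneqq [b_Q,Q,a'] .
\]

By Proposition \ref{prop: coding}, the $w \in \FF$ that can follow $u$ are the addresses $w = \ad{T}{a'}$, and then $uw = \ad{\sub^n T}{a}$. By \eqref{eq: action}, we have $uw \in \dom(g)$ exactly when $P \subseteq \sub^n T$, and $w \in \dom(h_Q)$ exactly when $Q \subseteq T$. Now $P \subseteq \sub^n T$ if and only if $T$ contains some $Q \in \QQ$. This $Q$ is unique, since it must be the set of ancestors of $P$ in $T$. So the sets $\dom(h_Q)$ partition $\{w \mid uw \in \dom(g)\}$, and for $w \in \dom(h_Q)$ equations \eqref{eq: address} and \eqref{eq: action} give
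\begin{equation} \label{eq: restriction}
g \cdot uw = \ad{\sub^n T}{b} = v_Q \ad{T}{b_Q} = v_Q (h_Q \cdot w).
\end{equation}

The case $n=1$ is self-similarity. If $n$ is so large that $\lambda^{-n}\diam(\supp(P)) \leq \ep$, then $L^{-n}\supp(P)$ lies in a ball of radius $\ep$, so every $Q \in \QQ$ is a star by Lemma \ref{lem: epsilon}. This is contraction. Finally, if the tiles of $P$ share a point $z$ and $n=1$, then those of $Q$ share $L^{-1}z$. So $\NN$ is a semi-nucleus.
\end{proof}

\section{The limit space} \label{sec: limit space}

Let $\FF^-$ be the compact space of left-infinite paths $e = \cdots e_{-2}e_{-1}$, with the product topology. The shift $\sigma \colon \FF^- \to \FF^-$ deletes $e_{-1}$. We abbreviate $e_{[n]} \coloneqq e_{-n} \cdots e_{-1}$.

\begin{definition}[{\cite[Definitions 4.1 and 4.4]{WW}}]
Paths $e, f \in \FF^-$ are \textbf{asymptotically equivalent}, written $e \aeq f$, if there are $w \in \FF$ and a sequence $(g_n)$ in $\TT$, taking finitely many values, such that $g_n \cdot e_{[n]}w$ is defined and begins with $f_{[n]}$ for every $n \geq 1$. The \textbf{limit space} $\limsp$ is the quotient of $\FF^-$ by the equivalence relation generated by $\aeq$.
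\end{definition}

Let $e \in \FF^-$ and $p = s(e_{-1})$. The compact sets $L^{-n}(e_{[n]}p) \subseteq p$ are nested, and their diameters are $O(\lambda^{-n})$ uniformly in $e$. So they have exactly one common point $z$, which depends continuously on $e$. Put $\alpha(e) \coloneqq p-z \in Y$. Since $e_{[n]}(p-x) = e_{[n]}p - L^n x$, this is the only tile of type $p$ such that
\begin{equation} \label{eq: alpha}
0 \in e_{[n]}\alpha(e) \qquad \text{for all } n \geq 1.
\end{equation}
It follows that $\alpha(\sigma e) = e_{-1}\alpha(e)$. It also follows that $\alpha \colon \FF^- \to Y$ is onto, because starting from any tile of $Y$ we can repeatedly choose a child in $Y$.

\begin{lemma} \label{lem: ae}
We have $e \aeq f$ if and only if the tiles $t = \alpha(e)$ and $t' = \alpha(f)$ are glued.
\end{lemma}

\begin{proof}
Suppose that $t, t' \in T$, and let $w = \ad{T}{t}$. By \eqref{eq: alpha}, the star $P_n = \sub^n T \sqcap \{0\}$ contains both $e_{[n]}t$ and $f_{[n]}t'$. By \eqref{eq: address} and \eqref{eq: action}, the element $g_n = [f_{[n]}t',P_n,e_{[n]}t]$ sends $e_{[n]}w$ to $f_{[n]}\ad{T}{t'}$. There are finitely many doubly pointed stars, so $e \aeq f$.

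Conversely, let $w$ and $(g_n)$ witness $e \aeq f$, and let $C$ bound the diameters of the patches of the $g_n$. By Proposition \ref{prop: coding}, we have $w = \ad{T}{t}$ for some tiling $T \ni t$. Then $e_{[n]}w$ is the address in $\sub^n T$ of the tile $e_{[n]}t$, which contains the origin. Hence $g_n \cdot e_{[n]}w$ is the address in $\sub^n T$ of a tile $b_n \subseteq B_C$. This address begins with $f_{[n]}$, so there is a tile $t'+x_n \in T$ with
\[
b_n = f_{[n]}(t'+x_n) = f_{[n]}t' + L^n x_n .
\]
By \eqref{eq: alpha} we have $L^n x_n \in b_n$, and therefore
\[
|x_n| \leq C\lambda^{-n}.
\]
Since $T$ is locally finite, the $x_n$ take only finitely many values, so $x_n = 0$ for large $n$. Thus $T$ contains $t'$ as well as $t$.
\end{proof}

\begin{theorem} \label{thm: limit space}
The map $q\alpha$ induces a homeomorphism from the limit space $\limsp$ to the Anderson--Putnam complex $\Gamma$. The shift descends to $\limsp$, and this homeomorphism conjugates it to $\gamma$. The limit solenoid $\varprojlim(\limsp,\sigma)$, with the map induced by $\sigma$, is topologically conjugate to $(\Omega,\sub)$.
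\end{theorem}

\begin{proof}
As a continuous surjection of compact Hausdorff spaces, $\alpha$ is a quotient map, and hence so is $q\alpha$. Since $\alpha$ is onto, Lemma \ref{lem: ae} shows that $\alpha(e)$ and $\alpha(f)$ are joined by a chain of glued tiles exactly when $e$ and $f$ are joined by a chain of asymptotically equivalent paths. So the fibres of $q\alpha$ are the points of $\limsp$, and $\limsp \cong \Gamma$. The tile $\alpha(\sigma e) = e_{-1}\alpha(e)$ is a child of $\alpha(e)$ lying in $Y$, so $q\alpha\sigma = \gamma q\alpha$. This proves the second assertion, and the third follows from Proposition \ref{prop: AP}.
\end{proof}

\begin{remark}
Lemma \ref{lem: ae} and its proof show that $\aeq$ is reflexive and symmetric, and that it can always be witnessed by stars $g_n$ whose outputs have a tail independent of $n$. So for tiling semigroups the normal form of \cite[Lemma 4.2]{WW} comes out as a by-product. That lemma and \cite[Lemma 3.8]{WW} are stated for arbitrary contracting inverse semigroups. We have bypassed them, and do not reprove them in that generality.
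\end{remark}

\section{An example} \label{sec: example}

\begin{example}
Consider the collared Fibonacci substitution of \cite[Section 10.1]{AP} and \cite{WW},
\[
\sub(a) = cd, \qquad \sub(b) = ad, \qquad \sub(c) = ad, \qquad \sub(d) = b .
\]
Its two-tile patches are $ad$, $cd$, $db$, $dc$ and $ba$. An edge is determined by its range and source, and we write it as that pair. Let $g_{xy} \in \TT$ be the step from left to right across the patch $xy$.

To restrict $g_{ba}$, note that the only edge with range $b$ is $(b,d)$. Since $\sub(db) = \sub(dc) = bad$, the possible patches of parents are $db$ and $dc$. Formula \eqref{eq: restriction} reads
\[
g_{ba} \cdot (b,d)w =
\begin{cases}
(a,b)(g_{db} \cdot w) & \text{if } w \in \dom(g_{db}),\\
(a,c)(g_{dc} \cdot w) & \text{if } w \in \dom(g_{dc}).
\end{cases}
\]
These two cases contain the three rules for $g_{ba}$ in \cite[Example 5.1]{WW}, which are indexed there by the first edge of $w$.

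For the limit space, let $\ell_x$ and $\rho_x$ be the paths in $\FF^-$ that start from the prototile $x$ and always choose the leftmost, respectively rightmost, child. The tile $\alpha(\ell_x)$ has its left endpoint at the origin, and $\alpha(\rho_x)$ has its right endpoint there. By Lemma \ref{lem: ae}, we have $\rho_x \aeq \ell_y$ exactly when $xy$ is a patch. The resulting classes
\[
\{\rho_a,\rho_c,\ell_d\}, \qquad \{\rho_d,\ell_b,\ell_c\}, \qquad \{\rho_b,\ell_a\}
\]
are the three vertices of $\Gamma$. The tiles $\alpha(\rho_a)$ and $\alpha(\rho_c)$ are distinct and overlap, so they are not glued. Hence $\rho_a \aeq \ell_d \aeq \rho_c$ although $\rho_a \not\aeq \rho_c$. This is the failure of transitivity noted in \cite{WW}. \qed
\end{example}

\end{document}
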